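\documentclass[11pt, oneside]{amsart}

\usepackage{amsmath, amsfonts, amssymb}

\newcommand{\Z}{\mathbb Z}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\title{Explicit $C'(1/6)$ groups of large cubical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Jankiewicz's theorem that the cubical dimension of finitely presented $C'(1/6)$ groups is unbounded. The examples are given by explicit two-generator presentations.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Wise \cite{Wise04}, every finitely presented $C'(1/6)$ group acts properly and cocompactly on a CAT(0) cube complex. This note concerns how large the dimension of such a complex may have to be.

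\begin{defn}
The \emph{cubical dimension} of a group is the least dimension of a CAT(0) cube complex on which the group has a proper action.
\end{defn}

We give a new proof of the following result of Jankiewicz \cite{Jankiewicz20}.

\begin{thm}\label{thm:main}
Let $n\geq 1$ and $p\geq 6$. Some finitely presented $C'(1/p)$ group has cubical dimension greater than $n$.
\end{thm}

Like the original examples, our group has two generators $x,y$ and is uniformly $C'(1/p)$. It has $n^2+2n$ relators. We show that $x$ has infinite order, and yet fixes a point in every action of the group on a CAT(0) cube complex of dimension at most $n$.

The case $n=1$ follows from Pride's small cancellation groups with property FA \cite{Pride83}. Jankiewicz's proof extends work of Kar and Sageev on square complexes \cite{KarSageev19}. She shows that a free action of $\langle x,y\rangle$ yields a free semigroup on two short words, or two short words stabilizing a hyperplane, or powers of $x,y$ generating a virtually abelian group. She then inducts on the dimension, and rules out the free semigroups by constructing small cancellation relators that are positive words in arbitrary prescribed non-commuting pairs. A second proof is due to Munro \cite{Munro24}. He builds a finite family of automata whose accepted words move a basepoint, and deduces that random groups on sufficiently many generators have a global fixed point in every $n$-dimensional CAT(0) cube complex they act on. We do not recover that stronger conclusion.

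From \cite{Jankiewicz20} we take the idea of imposing positive relators on pairs of words that map a halfspace into itself. The simplification is that we do not ask for these pairs to generate free semigroups. It is enough that the elements $g$ with $gh\subsetneq h$, for a fixed halfspace $h$, form a semigroup that does not contain the identity. Hyperplane stabilizers and virtually abelian subgroups are then no longer exceptional cases, and there is no induction. The words that remain are so simple that the small cancellation condition can be read off from the exponents.

Section~\ref{sec:ccc} recalls two standard lemmas about halfspaces. Section~\ref{sec:presentation} gives the presentation. Section~\ref{sec:proof} contains the main step, Lemma~\ref{lem:main}, and the proof of the theorem. Apart from basic properties of hyperplanes, the proof quotes only Haglund's axis theorem and Greendlinger's Lemma.

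\section{Isometries and halfspaces in CAT(0) cube complexes}\label{sec:ccc}

Let $X$ be a CAT(0) cube complex of dimension at most $n$, not necessarily locally finite. All isometries and actions are cubical. We regard the two halfspaces $h,h^*$ of a hyperplane as complementary sets of vertices. We use the following facts \cite{Sageev95}.
\begin{itemize}
\item Only finitely many hyperplanes separate two given vertices, and a combinatorial geodesic crosses each hyperplane at most once.
\item Two hyperplanes cross if and only if each halfspace of one meets each halfspace of the other. At most $n$ hyperplanes can pairwise cross.
\end{itemize}

An isometry $x$ is \emph{hyperbolic} if it has an \emph{axis}, i.e.\ a combinatorial geodesic $(v_t)_{t\in\Z}$ with $xv_t=v_{t+\delta}$ for some $\delta\geq1$ and all $t$. Haglund's theorem \cite{Haglund23} says that on the cubical subdivision of $X$, every isometry of $X$ either fixes a vertex or is hyperbolic.

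The next two lemmas are well known, see e.g.\ \cite[Sec 2]{Jankiewicz20}.

\begin{lem}\label{lem:four}
For every isometry $g$ and halfspace $h$ there is $1\leq i\leq n$ such that
\[
g^ih\subseteq h,\quad\text{or}\quad g^{-i}h\subseteq h,\quad\text{or}\quad g^ih^*\subseteq h,\quad\text{or}\quad g^ih\subseteq h^*.
\]
\end{lem}

\begin{proof}
Among the hyperplanes of $h,gh,\dots,g^nh$, some two are disjoint or equal. After translating, these are the hyperplanes of $h$ and $g^ih$ with $1\leq i\leq n$. So one of $g^ih\cap h^*$, $g^ih^*\cap h$, $g^ih^*\cap h^*$, $g^ih\cap h$ is empty. These possibilities give the four inclusions, in order.
\end{proof}

\begin{lem}\label{lem:skewer}
If $x$ is hyperbolic, then $x^{n!}h\subsetneq h$ for some halfspace $h$.
\end{lem}

\begin{proof}
Let $(v_t)$ be an axis of $x$, and let $h$ be the halfspace containing $v_0$ but not $v_{-1}$. For all $i\in\Z$ we have $v_t\in x^ih$ if and only if $t\geq i\delta$. This excludes the last three inclusions of Lemma~\ref{lem:four} for $g=x$, and makes the first one strict. Thus $x^ih\subsetneq h$ for some $1\leq i\leq n$, and $x^{n!}$ is a positive power of $x^i$.
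\end{proof}

\section{The small cancellation presentation}\label{sec:presentation}

Consider a presentation with cyclically reduced relators, and let $R$ be the set of all cyclic permutations of the relators and their inverses. A \emph{piece} is a common prefix of two distinct elements of $R$. The presentation is $C'(1/p)$ if $|u|<\frac1p|r|$ whenever a piece $u$ is a prefix of $r\in R$. It is \emph{uniformly} $C'(1/p)$ if this inequality holds for all pieces $u$ and all $r\in R$. By Greendlinger's Lemma \cite[Ch.~V, Thm 4.4]{LS77}, in a $C'(1/6)$ presentation every nonempty reduced word representing the identity has a subword that is more than half of an element of $R$.

Let $m=n^2+2n$, and let $w_1,\dots,w_m$ be the following words in $a$ and $y$:
\begin{equation}\tag{$\star$}\label{eq:words}
y^i,\qquad y^{-i},\qquad y^ia^{-1}y^j\qquad\qquad(1\leq i,j\leq n).
\end{equation}
Rounding up, we may assume that $p$ is an integer. Set $a=x^{n!}$ and $L=(2m+3)p$, and define
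\[
G=\langle x,y\mid r_1,\dots,r_m\rangle,\qquad\text{where}\quad r_s=w_sa^{sL+1}\,w_sa^{sL+2}\cdots w_sa^{sL+L}.
\]
Increasing exponents are a classical way to obtain small cancellation, see e.g.\ \cite{Rips82}. All lengths below are measured in $x,y$.

\begin{prop}\label{prop:presentation}
This presentation is uniformly $C'(1/p)$, and $x$ has infinite order in $G$.
\end{prop}

\begin{proof}
Each $w_s$ is reduced and begins and ends with $y^{\pm1}$, so $r_s$ is cyclically reduced. We have $|w_s|\leq n!+2n\leq 3|a|$ and $|r_s|>L^2|a|$. Call the $L$ displayed copies of $w_s^{\pm1}$ in the cyclic word $r_s^{\pm1}$ its \emph{blocks}. Let $u$ be a subword of this cyclic word.

Suppose $u$ meets at least two blocks. Then it contains some $a^e$ with $|e|>L$, together with a letter $y^{\pm1}$ on each side. For each such $e$, the word $a^e$ occurs only once as a maximal power of $x$ in the $2m$ cyclic words $r_1^{\pm1},\dots,r_m^{\pm1}$. So $u$ determines both the cyclic word and its own position in it, and $u$ is not a piece.

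Suppose $u$ meets at most one block. Then it is a subword of $(a^ew_sa^{e'})^{\pm1}$ with $0<e,e'\leq(m+1)L$, and so
\[
|u|\leq\big(2(m+1)L+3\big)|a|<(2m+3)L|a|=\tfrac1pL^2|a|<\tfrac1p\min_t|r_t|.
\]
This bound applies to all pieces, which proves the first claim. It also applies whenever $u$ is a power of $x$, so the second claim follows from Greendlinger's Lemma.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We slide a halfspace along by powers of $a$ and look at a place where the behaviour of $y$ changes. The same device is used in the All-Or-Nothing Lemma of \cite{KarSageev19} and \cite{Jankiewicz20}. Here nothing is assumed about $y$.

\begin{lem}[Main Lemma]\label{lem:main}
Let $a,y$ be isometries of a CAT(0) cube complex of dimension at most $n$, and suppose that $ah_0\subsetneq h_0$ for some halfspace $h_0$. Then there are a halfspace $h$ and a word $w$ in the list \eqref{eq:words} such that
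\[
ah\subsetneq h\qquad\text{and}\qquad wah\subseteq h.
\]
\end{lem}

\begin{proof}
For $k\in\Z$ let $h_k=a^kh_0$, so that $ah_k=h_{k+1}\subsetneq h_k$. If $y^{\pm i}h_k\subseteq h_k$ for some $k$, some $1\leq i\leq n$ and some sign, take $h=h_k$ and $w=y^{\pm i}$. Otherwise Lemma~\ref{lem:four} gives $\Z=A\cup B$, where
\begin{align*}
A&=\{k : y^ih_k^*\subseteq h_k\text{ for some }1\leq i\leq n\},\\
B&=\{k : y^jh_k\subseteq h_k^*\text{ for some }1\leq j\leq n\}.
\end{align*}

Pick a vertex $v\in h_0-h_1$. The hyperplanes of the $h_k$ are distinct, and only finitely many of them separate two of the vertices $v,yv,\dots,y^nv$. Hence for $k\gg0$ all these vertices lie in $h_k^*$, so $k\notin A$. For $k\ll0$ they all lie in $h_k$, so $k\notin B$.

It follows that $A$ has a largest element $k$, and $k+1\in B$. Choose $1\leq i,j\leq n$ with $y^ih_k^*\subseteq h_k$ and $y^jh_{k+1}\subseteq h_{k+1}^*$. Then
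\[
y^ia^{-1}y^j\,ah_k\;=\;y^ia^{-1}y^jh_{k+1}\;\subseteq\; y^ia^{-1}h_{k+1}^*\;=\;y^ih_k^*\;\subseteq\; h_k,
\]
and we take $h=h_k$ and $w=y^ia^{-1}y^j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let the group $G$ of Section~\ref{sec:presentation} act on a CAT(0) cube complex $X$ of dimension at most $n$. By Proposition~\ref{prop:presentation}, $G$ is $C'(1/p)$ and $x$ has infinite order. To see that the action is not proper, it therefore suffices to show that $x$ fixes a point.

Suppose it does not. After subdividing $X$, which preserves the dimension, $x$ is hyperbolic. By Lemma~\ref{lem:skewer} we can apply Lemma~\ref{lem:main} to $a=x^{n!}$ and $y$. We obtain a halfspace $h$ and an index $s$ with $ah\subsetneq h$ and $w_sah\subseteq h$. For every $e\geq 2$ we then have
\[
w_sa^eh\subsetneq w_sah\subseteq h.
\]
The relator $r_s$ is a product of such elements $w_sa^e$, so $r_sh\subsetneq h$. This is impossible, since $r_s=1$ in $G$.
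\end{proof}

\end{document}
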